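\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\NVol}{NVol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\imag}{\mathbf{i}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem Statement}

\title{Counting complex power flow solutions for arbitrary topology and bus types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The steady states of an electric power network are the real solutions of the
power flow equations. Methods that find all of them depend on the number of
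complex solutions. We determine the maximum of this number for every connected
network and every placement of generators and loads. It is the normalized
volume of an explicit polytope, and it is attained by lossless networks
without shunts. We then prove the bound conjectured by Molzahn, Mehta, and
Niemerg for trees of cliques and characterize the networks that attain it.
\end{abstract}

\section{Introduction}\label{sec:intro}

A polynomial system built from a sparse network usually has far fewer solutions
than its degrees allow. Newton polytopes account for the missing monomials, but
physical laws also impose relations among the coefficients, and these may lower
the count further. We study this question for the AC power flow equations.

A power network is a connected simple graph $G=(\B,E)$. Its $N=n+1\ge2$ vertices
$\B=\{0,\dots,n\}$ are called \emph{buses} and its edges are called \emph{lines}.
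The network carries a complex admittance matrix $Y$, with $Y_{ij}=0$ unless
$i=j$ or $ij\in E$. If $V_i$ is the complex voltage at bus $i$ and
$U_i=\overline{V_i}$, then the power injected at $i$ and its conjugate are
\[
  S_i=V_i\sum_j \overline{Y_{ij}}\,U_j,\qquad S_i'=U_i\sum_j Y_{ij}V_j .
\]
Voltage magnitudes $v_i>0$ are prescribed on a set $T\subseteq\B$. This set
consists of the \emph{slack bus} $0$, where $V_0=U_0=v_0$, and the generators,
or \emph{PV buses}. The remaining buses are the loads, or \emph{PQ buses}.
Given $s_i\in\C$ and $p_i\in\R$, the power flow equations are
\begin{equation}\label{equ:pf}
\begin{aligned}
  S_i&=s_i, & S_i'&=\overline{s_i} &&\text{for } i\notin T,\\
  S_i+S_i'&=2p_i, & V_iU_i&=v_i^2 &&\text{for } i\in T\setminus\{0\}.
\end{aligned}
\end{equation}
A \emph{complex solution} is a solution in $\C^{2n}$, with $V_i$ and $U_i$
treated as independent unknowns. This amounts to allowing the real and
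imaginary parts of the voltages to take complex values.

\begin{problem}[Complex solution count]\label{prb:count}
Given $G$ and $T$, what is the largest number of isolated complex solutions
that~\eqref{equ:pf} can have?
\end{problem}

The answer is at most $\kappa_N=\binom{2N-2}{N-1}$ \cite{BB,LSY,GS94}.
Molzahn, Mehta, and Niemerg~\cite{MMN} solved $50{,}000$ small systems in search
of a bound that reflects the topology, and arrived at the following conjecture.

\begin{problem}[Molzahn--Mehta--Niemerg conjecture]\label{prb:mmn}
Suppose the maximal cliques $C_1,\dots,C_m$ of $G$ are glued along lines in the
pattern of a tree. Is the number of isolated complex solutions
of~\eqref{equ:pf} at most
\begin{equation}\label{equ:mmn}
  \frac{1}{2^{m-1}}\prod_{k=1}^m\kappa_{|C_k|}\;?
\end{equation}
\end{problem}

We settle both problems. The answer to Problem~\ref{prb:count} is the normalized
volume $\kappa(G,T)$ of a polytope read off from $G$ and $T$
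(Theorem~\ref{thm:count}). Replacing a load by a generator never increases this
number, and the bus types are irrelevant exactly when every block of $G$ is
complete (Theorem~\ref{thm:types}).

The answer to Problem~\ref{prb:mmn} is yes. The factor $1/2$ appears whenever
two networks, complete or not, are glued along a line (Theorem~\ref{thm:glue}),
and it comes from the symmetry $V\leftrightarrow U$. We determine which trees of
cliques attain~\eqref{equ:mmn} (Theorem~\ref{thm:mmn}), and deduce the sharp
bound $2\cdot3^{N-2}$ for series-parallel networks. We also show
that~\eqref{equ:mmn} can fail if distant cliques of the tree are allowed to touch
at an additional bus. Our upper bounds apply to real solutions, but all
statements about attaining them concern complex solutions.

Earlier work is reviewed in \S\ref{sec:background}, and \S\ref{sec:prelim}
collects the tools. Problem~\ref{prb:count} is solved in \S\ref{sec:general}.
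Gluing is studied in \S\ref{sec:glue} and applied to Problem~\ref{prb:mmn} in
\S\ref{sec:cliques}.

\section{Power flow equations and earlier bounds}\label{sec:background}

Besides the operating point, the power flow equations have other solutions that
matter in stability analysis. Homotopy continuation finds all of them, at a cost
governed by the number of complex solutions~\cite{MMN}.
Baillieul and Byrnes~\cite{BB} obtained the bound $\kappa_N$ for lossless
networks of generators. It was extended to loads and to mixed networks
in~\cite{LSY,GS94}. Guo and Salam~\cite{GS90} found a product formula for
networks whose blocks are complete.

Polyhedral methods have been applied to the two extreme choices of $T$.
For $T=\{0\}$, Chen and Mehta~\cite{CM} bounded the count by the volume of an
adjacency polytope and studied the sharpness of the mixed volume bound when
the entries of $Y$ vary independently. Chen~\cite{Chen} showed that the two bounds
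agree. The volume was computed for several families of graphs
in~\cite{DC,DJP,OT}, using the root polytopes of Postnikov~\cite{Post}.
In particular, \cite{DC,DJP} give sufficient conditions under which attaching a
triangle to a line triples the volume. Proposition~\ref{pro:equality} below gives
a necessary and sufficient condition, for a clique of any size.

For $T=\B$, the lossless equations are those of the Kuramoto model.
Chen, Davis, and Mehta~\cite{CDM} proved the polytope bound exact for trees and
cycles. Chen, Korchevskaia, and Lindberg~\cite{CKL} proved it exact for all
graphs and also treated lossy lines. As in~\cite{CDM}, our proof of exactness
verifies Bernshtein's criterion in the presence of relations among the
coefficients. The difficulty created by loads is that several terms with the same
coefficient can now lie on one face of the polytope.

\section{Preliminaries and notations}\label{sec:prelim}

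We write $\NVol$ for lattice volume, normalized so that a unimodular simplex has
volume $1$. A property is \emph{generic} if it holds outside a proper algebraic
subset of the parameter space. For a Laurent polynomial $f$ and a face $F$ of a
polytope, $f_F$ is the sum of the terms of $f$ with exponents in $F$.

\begin{theorem}[Kushnirenko, Bernshtein \cite{Kush,Bern}]\label{thm:bkk}
Let $f_1,\dots,f_d$ be Laurent polynomials with exponents in a $d$-dimensional
lattice polytope $P\subset\R^d$. They have at most $\NVol(P)$ isolated common
zeros in $(\C^*)^d$. If $(f_1)_F,\dots,(f_d)_F$ have no common zero in $(\C^*)^d$
for any proper face $F$, then there are exactly $\NVol(P)$ common zeros, counted
with multiplicity.
\end{theorem}

\begin{lemma}[Bertini {\cite[III.10.9.2]{Hart}}]\label{lem:bertini}
Let $g_1,\dots,g_r$ be Laurent polynomials. For generic $b\in\C^r$, every point of
$(\C^*)^d$ at which $\sum b_kg_k$ and its gradient vanish is a common zero of
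$g_1,\dots,g_r$.
\end{lemma}

The degree of an affine cone is the degree of its projectivization. Degrees
multiply under products of cones.

\begin{lemma}[B\'ezout {\cite[\S\S8.4, 12.3]{Ful}}]\label{lem:bezout}
Let $\Sigma$ be cut out of an irreducible affine cone $X$ by $r<\dim X$ linear
forms. Every component of $\Sigma$ has codimension at most $r$ in $X$, and the
degrees of the components add up to at most $\deg X$. Equality holds if the
intersection is transverse at a general point of every component.
\end{lemma}

Call an ordered pair $(a,b)$ of buses an \emph{arc} if $a=b$ or $ab\in E$.
After substituting $V_0=U_0=v_0$ and $U_i=v_i^2/V_i$ for $i\in T$, there remain
$d=n+|\B\setminus T|$ unknowns, which we denote by $x_1,\dots,x_d$.

\begin{definition}\label{def:polytope}
The \emph{adjacency polytope} $\nabla(G,T)\subset\R^d$ is the convex hull of the
exponents, in $x_1,\dots,x_d$, of the monomials $V_aU_b$ for all arcs $(a,b)$.
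We put $\kappa(G,T)=\NVol(\nabla(G,T))$.
\end{definition}

The arc $(0,0)$ contributes the origin. The exponents generate $\Z^d$, because
$G$ is connected and $V_j/V_i$ and $U_j/U_i$ are ratios of these monomials
whenever $ij\in E$.

Let $X(G,T)$ be the closure of the set of points $z=(V_aU_b)$, with coordinates
indexed by arcs, where $(V,U)\in(\C^*)^{2N}$ and the products $V_iU_i$, $i\in T$,
are all equal. Rescaling $V$ and $U$ shows that this is the affine cone over the
toric variety defined by the exponents above. It therefore has dimension $d+1$
and degree $\kappa(G,T)$, and it is a union of torus orbits, one for each face of
$\nabla(G,T)$ \cite[Chapters 5 and 6]{GKZ}. The empty face corresponds to the apex.

It follows that $\kappa(G,T)$ does not depend on which bus of $T$ is the slack bus.
When $|T|=1$ it does not depend on $T$ at all, and we write $X(G)$ and $\kappa(G)$.
The cone $X(G)$ has dimension $2N-1$. For the complete graph $K_N$ it consists of
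the matrices of rank at most one, so $\kappa(K_N)=\kappa_N$.
The polytope $\nabla(K_N,\B)$ is the root polytope of type $A_{N-1}$, whose
normalized volume is also $\kappa_N$~\cite{ABHPS}.

\begin{definition}
Consider a partition $\B=I\sqcup K\sqcup J$ with no line between $I$ and $J$.
Let $G_I$ be the graph on $I\cup K$ formed by the lines with an end in $I$, and
define $G_J$ likewise. The partition is a \emph{split at $u,v$} if $u$ and $v$ are
distinct buses of $K$ and both $G_I$ and $G_J$ are connected.
\end{definition}

The next lemma is a case of the known description of the facets of the edge cone
of a bipartite graph~\cite{Vil}. We include the proof.

\begin{lemma}\label{lem:split}
Let $u\ne v$. The cone $X(G)$ has an orbit of codimension one on which
$z_{uu}=z_{vv}=0$ if and only if $G$ has a split at $u,v$. On the orbit given by a
split, $z_{ab}=0$ exactly when $a\notin I$ and $b\notin J$.
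\end{lemma}

\begin{proof}
Regard each arc $(a,b)$ as an edge joining nodes $a^+$ and $b^-$ of a bipartite
graph with $2N$ nodes. A face is given by weights satisfying
$\alpha_a+\beta_b\ge0$ on all arcs. The nonzero coordinates on its orbit are the
arcs where equality holds. If these arcs form a spanning subgraph with $c$
components, the orbit has dimension $2N-c$.

In codimension one there are two components $\Gamma_1,\Gamma_2$. On each of them
the numbers $\alpha_a$ and $-\beta_b$ have one common value. The two values differ,
and we may normalize them to $0$ on $\Gamma_1$ and $1$ on $\Gamma_2$.
Put $I=\{a: a^+\in\Gamma_1\}$ and $J=\{b: b^-\in\Gamma_2\}$. An arc from $I$ to
$J$ would have weight $-1$, so $I$ and $J$ are disjoint and no line joins them.
Let $K$ be the set of remaining buses. The arcs of positive weight are those with
$a\notin I$ and $b\notin J$, so $z_{aa}=0$ exactly for $a\in K$.

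The component $\Gamma_1$ has nodes $I^+\cup(I\cup K)^-$. Contracting its edges
$a^+a^-$ gives $G_I$, up to parallel edges. In the same way $\Gamma_2$ gives $G_J$.
Thus we have a split. Conversely, the same weights turn a split into a face with
exactly two components.
\end{proof}

\section{Arbitrary networks}\label{sec:general}

This section solves Problem~\ref{prb:count}. We first bound the count by
$\kappa(G,T)$ and then show that the bound is reached by a very restricted family
of networks.

\begin{lemma}\label{lem:upper}
For all parameter values, \eqref{equ:pf} has at most $\kappa(G,T)$ isolated
complex solutions.
\end{lemma}

\begin{proof}
After the substitutions of \S\ref{sec:prelim}, the solutions form a fiber of a
holomorphic map
\[
  \Phi:\C^{2|\B\setminus T|}\times(\C^*)^{|T|-1}\longrightarrow\C^d,
\]
whose components are $S_i,S_i'$ for $i\notin T$ and $S_i+S_i'$ for
$i\in T\setminus\{0\}$. Source and target have the same dimension, so $\Phi$ is
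open near every isolated point of a fiber. A fiber with $r$ isolated points thus
forces all nearby fibers to have at least $r$ points. Choose a nearby regular
value with nonzero coordinates. Its preimages are isolated, and they lie in
$(\C^*)^d$ because $V_i$ divides $S_i$ and $U_i$ divides $S_i'$.
Theorem~\ref{thm:bkk} gives $r\le\kappa(G,T)$.
\end{proof}

A \emph{lossless network without shunts} has $Y=-\imag L$, where $L$ is the
Laplacian of $G$ with positive weights $b_e$. Put
\[
  W=V^{\mathsf T}LU=\sum_{ij\in E}b_{ij}(V_i-V_j)(U_i-U_j).
\]
Then $S_i=\imag V_i\,\partial W/\partial V_i$ and
$S_i'=-\imag U_i\,\partial W/\partial U_i$. Now regard $W$ as a Laurent polynomial
in $x$. By the chain rule, \eqref{equ:pf} becomes
\begin{equation}\label{equ:gradient}
  x_k\frac{\partial W}{\partial x_k}=\sigma_k\qquad(k=1,\dots,d),
\end{equation}
where the $\sigma_k$ are the numbers $-\imag s_i$, $\imag\overline{s_i}$, and
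$-2\imag p_i$. These vectors $\sigma$ are Zariski dense in $\C^d$.

\begin{lemma}\label{lem:faces}
For generic positive weights $b$ and every face $F$ of $\nabla(G,T)$ not containing
the origin, $W_F$ has no critical point in $(\C^*)^d$.
\end{lemma}

\begin{proof}
There are finitely many faces, so we may fix $F$. Choose a linear functional
whose maximum on $\nabla(G,T)$ equals $1$ and is attained exactly on $F$.
It assigns weights $\alpha_i$ to $V_i$ and $\beta_i$ to $U_i$, with
\[
  \alpha_a+\beta_b\le1\ \text{ on all arcs},\qquad
  \alpha_i+\beta_i=0\ \text{ for } i\in T.
\]
For a line $e=ij$, let $g_e$ be the part of weight one in $(V_i-V_j)(U_i-U_j)$.
Then $W_F=\sum b_eg_e$.

Suppose $x$ is a critical point of $W_F$. Since $W_F$ is homogeneous of weight one,
Euler's identity gives $W_F(x)=0$. By Lemma~\ref{lem:bertini},
\begin{equation}\label{equ:base}
  g_e(x)=0\quad\text{for all } e\in E.
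\end{equation}
In particular, no $g_e$ consists of a single term.

Let $M=\{i:\alpha_i+\beta_i=1\}$, which is disjoint from $T$. The weights of the
two cross terms $V_iU_j$ and $V_jU_i$ of a line add up to
$(\alpha_i+\beta_i)+(\alpha_j+\beta_j)$. Hence both have weight one if and only if
$i,j\in M$. If $M$ were empty, some cross term would have weight one and would
be the only term of its $g_e$. So $M$ is not empty.

Let $C$ be a component of the subgraph induced on $M$. For a line inside $C$,
$g_e$ is the entire product. For a line $e=ij$ with $i\in C$ and $j\notin C$,
we have $j\notin M$. Then $g_e$ contains $V_iU_i$, omits $V_jU_j$, and contains at
most one cross term. As it is not a single term, either
\[
  g_e=U_i(V_i-V_j)\quad\text{(first kind)}\qquad\text{or}\qquad
  g_e=V_i(U_i-U_j)\quad\text{(second kind)}.
\]
Some line leaves $C$, because $G$ is connected and $0\notin C$. Interchanging $V$
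and $U$ if necessary, assume that some such line is of the first kind.

For $i\in C$, both $V_i$ and $U_i$ are among the coordinates $x_k$.
By~\eqref{equ:base}, a line of the second kind has
$\partial g_e/\partial V_i=U_i-U_j=0$ at $x$. Therefore
\[
  0=\frac{\partial W_F}{\partial V_i}
   =\sum_{\substack{ij\in E\\ j\in C}}b_{ij}(U_i-U_j)
    +\sum_{\substack{ij\text{ of the}\\ \text{first kind}}}b_{ij}U_i
   \qquad(i\in C).
\]
The matrix of this linear system in $(U_i)_{i\in C}$ is the Laplacian of a
connected graph plus a nonzero, nonnegative diagonal matrix. It is positive
definite, so $U_i=0$ on $C$. This contradicts $x\in(\C^*)^d$.
\end{proof}

\begin{theorem}\label{thm:count}
The maximum number of isolated complex solutions of~\eqref{equ:pf} is
$\kappa(G,T)$. Fix any voltage magnitudes. A generic lossless network without
shunts, with generic injections, has exactly $\kappa(G,T)$ complex solutions, all
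nonsingular. The same holds for a generic $Y$ in any real linear space of
admittance matrices on $G$ that contains these networks.
\end{theorem}

\begin{proof}
Take $b$ as in Lemma~\ref{lem:faces}. The restriction of~\eqref{equ:gradient} to a
face not containing the origin has no solution in $(\C^*)^d$, by that lemma.
A proper face $F$ containing the origin is orthogonal to some $\gamma\ne0$.
Then $\sum\gamma_kx_k\,\partial W_F/\partial x_k$ vanishes identically, so the
restricted system has no solution when $\sum\gamma_k\sigma_k\ne0$.
For generic $\sigma$, Theorem~\ref{thm:bkk} thus gives $\kappa(G,T)$ solutions in
$(\C^*)^d$. A generic $\sigma$ is also a regular value with nonzero coordinates.
The solutions are then nonsingular, and there are none outside the torus.
Together with Lemma~\ref{lem:upper}, this proves the first two assertions.

In the complexification of a larger linear family, the parameters with at least
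$\kappa(G,T)$ nonsingular solutions form a nonempty constructible set. It is open
by the implicit function theorem, so it contains a Zariski open dense set.
For generic injections all solutions are nonsingular, and Lemma~\ref{lem:upper}
excludes any further ones.
\end{proof}

The last assertion covers symmetric lossy networks, with or without shunts.
Suppose next that $G$ is the union of two networks $G_1,G_2$ sharing only a bus
$w\in T$. Taking $w$ as the slack bus decouples the equations, so
\begin{equation}\label{equ:cut}
  \kappa(G,T)=\kappa(G_1,T_1)\,\kappa(G_2,T_2),
\end{equation}
where $T_i$ is the part of $T$ in $G_i$. In particular, $\kappa(G)$ and
$\kappa(G,\B)$ are multiplicative over the blocks of $G$.

\begin{theorem}\label{thm:types}
If $T\subseteq T'$, then $\kappa(G,T')\le\kappa(G,T)\le\kappa(G)$.
The number $\kappa(G,T)$ is independent of $T$ if and only if every block of $G$
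is complete.
\end{theorem}

\begin{proof}
Let $u\in T$ and $v\notin T$. The cone $X(G,T\cup\{v\})$ has codimension one in
$X(G,T)$, so it is a component of the hyperplane section $z_{uu}=z_{vv}$.
Lemma~\ref{lem:bezout} gives the inequalities.

If all blocks are complete, then $\kappa(G)=\kappa(G,\B)$ by~\eqref{equ:cut} and
the two values for $K_N$ in \S\ref{sec:prelim}. All other counts lie between these.

Otherwise some block contains nonadjacent buses $a,b$. Let $K$ be a minimal set
of buses separating them. It contains two distinct buses $u,v$. Let $I$ be the
component of $a$ in $G-K$, and let $J$ be the union of the other components.
By minimality, every bus of $K$ has a neighbor in the component of $a$ and one in
the component of $b$. Hence this is a split at $u,v$. By Lemma~\ref{lem:split}, the
section $z_{uu}=z_{vv}$ of $X(G)$ has a component besides $X(G,\{u,v\})$.
Therefore $\kappa(G,\B)\le\kappa(G,\{u,v\})<\kappa(G)$.
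\end{proof}

\section{Networks glued along a line}\label{sec:glue}

By Theorems~\ref{thm:count} and~\ref{thm:types}, $\kappa(G)$ is the best bound that
depends on the topology alone. In this section $G=G_1\cup G_2$, where $G_1$ and
$G_2$ are connected and share exactly two buses $u,v$ and the line $uv$.
We locate two copies of $X(G)$ in a linear section of $X(G_1)\times X(G_2)$.

Write $X_i=X(G_i)$. Both cones project onto the three-dimensional quadric cone
\[
  X_0=\{z_{uu}z_{vv}=z_{uv}z_{vu}\}\subset\C^4 .
\]
With coordinates $z$ on $X_1$ and $z'$ on $X_2$, define
$\Sigma\subset X_1\times X_2$ by the three linear equations
\begin{equation}\label{equ:section}
  z_{uu}=z'_{uu},\qquad z_{vv}=z'_{vv},\qquad z_{uv}+z_{vu}=z'_{uv}+z'_{vu}.
\end{equation}
Let $\Sigma^+$ be the set of pairs with the same image in $X_0$. Let $\tau$ be
the linear automorphism $z'_{ab}\mapsto z'_{ba}$ of $X_1\times X_2$, which
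interchanges $V$ and $U$ on $G_2$. On $\Sigma$, the pairs $(z_{uv},z_{vu})$ and
$(z'_{uv},z'_{vu})$ have the same sum and the same product. Hence
\[
  \Sigma=\Sigma^+\cup\tau(\Sigma^+).
\]

\begin{theorem}\label{thm:glue}
If $G$ is obtained by gluing $G_1$ and $G_2$ along a line, then
\[
  \kappa(G)\le\tfrac12\,\kappa(G_1)\,\kappa(G_2).
\]
\end{theorem}

\begin{proof}
A point of $\Sigma^+$ with no zero coordinate comes from vectors $(V,U)$ on $G_1$
and $(V',U')$ on $G_2$ such that $V_aU_b=V'_aU'_b$ for $a,b\in\{u,v\}$.
After replacing $(V',U')$ by a suitable $(\lambda V',\lambda^{-1}U')$, the two
agree at $u$ and $v$. These points therefore form the dense orbit of $X(G)$,
embedded linearly by repeating four coordinates. They form an open subset of
$\Sigma^+$, so $X(G)$ is a component of $\Sigma^+$.

At a general point of $X(G)$ we have $z_{uv}\ne z_{vu}$, so $X(G)$ is not contained
in $\tau(\Sigma^+)$. Thus $X(G)$ and $\tau(X(G))$ are distinct components of
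$\Sigma$, each of degree $\kappa(G)$. Lemma~\ref{lem:bezout} gives
$2\kappa(G)\le\kappa(G_1)\kappa(G_2)$.
\end{proof}

\begin{proposition}\label{pro:equality}
Suppose $G_2$ is complete, with $r\ge3$ buses. Equality holds in
Theorem~\ref{thm:glue} if and only if $G_1$ has no split at $u,v$.
\end{proposition}

\begin{proof}
Put $D=\dim X_1+\dim X_2-3=\dim X(G)$. Every component of $\Sigma$ has dimension
at least $D$. The set $\Sigma^+$ is the union of the fiber products
$O_1\times_OO_2$, where $O_i\subset X_i$ are orbits projecting onto the same orbit
$O\subset X_0$. The projections are equivariant, so their fibers have constant
dimension. If $O_1,O_2,O$ have codimensions $c_1,c_2,c$, then
\[
  \dim(O_1\times_OO_2)=D-(c_1+c_2-c).
\]

A nonzero orbit of $X_2$ consists of the rank one matrices with prescribed zero
rows and columns. Its codimension is the number of those rows and columns.
The apex has codimension $2r-1\ge5$. There are three cases.
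\begin{itemize}
\item If $c=0$, the dimension is less than $D$ unless both orbits are dense.
\item If $c=1$ or $c=2$, the $2\times2$ block at $u,v$ is nonzero and has $c$ zero
rows and columns in total. Then $c_2\ge c$ and $c_1\ge1$, so the dimension is less
than $D$.
\item If $c=3$, the block vanishes. Then rows $u,v$ or columns $u,v$ vanish, so
$c_2\ge2$, and $c_2=2$ occurs because $r\ge3$. Again $c_1\ge1$. The dimension is at
most $D$, with equality exactly when $c_1=1$ and $c_2=2$.
\end{itemize}
So $\Sigma$ has a component other than $X(G)$ and $\tau(X(G))$ if and only if $X_1$
has an orbit of codimension one over the apex of $X_0$. By Lemma~\ref{lem:split},
this means that $G_1$ has a split at $u,v$. In that case the inequality is strict.

If there is no split, it remains to check transversality. At a general point of
$X(G)$, the product $X_1\times X_2$ is smooth and its projection to $X_0\times X_0$
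is a submersion. The functions $z_{uu}$, $z_{vv}$, $z_{uv}+z_{vu}$ are local
coordinates on $X_0$ wherever $z_{uv}\ne z_{vu}$. Thus the
section~\eqref{equ:section} is transverse there, and the same holds on
$\tau(X(G))$. Lemma~\ref{lem:bezout} gives equality.
\end{proof}

\section{Trees of cliques}\label{sec:cliques}

A \emph{tree of cliques} is a union of complete graphs $C_1,\dots,C_m$, each with at
least three buses, such that every $C_k$ with $k\ge2$ meets
$C_1\cup\dots\cup C_{k-1}$ in exactly one line and its two ends. The $C_k$ are then
the maximal cliques. A line is \emph{shared} if it lies in at least two of them.
We allow a line to lie in three or more cliques, a case excluded in~\cite{MMN}.

By induction on $m$, the incidence graph of cliques and shared lines is a tree, and
the nodes containing a given bus form a subtree. Consequently the cliques can be
added in any order that keeps the chosen part of this tree connected. For a shared
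line $e$ of a clique $C$, the union of the cliques lying beyond $e$ is the
\emph{branch} at $e$. It meets the rest of the network only in $e$ and its ends.

Equality in~\eqref{equ:mmn} will be governed by two conditions.
\begin{enumerate}
\item[(i)] No line lies in three of the cliques.
\item[(ii)] In each clique, the shared lines form either a forest or a single cycle
through all of its buses.
\end{enumerate}

\begin{lemma}\label{lem:paths}
Let $G$ be a tree of cliques satisfying \textup{(i)}, and let $uv$ be a line lying
in only one clique $C$. Suppose \textup{(ii)} holds when $uv$ is also counted as
shared. Let $\B=I\sqcup K\sqcup J$, with $u,v\in K$ and no line between $I$ and $J$.
Then $u$ and $v$ cannot be joined by paths in both $G_I$ and $G_J$.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest cliques. The clique $C$ cannot meet both $I$
and $J$, so assume $C\cap J=\emptyset$. Consider a simple path from $u$ to $v$ in
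$G_J$. It uses no line of $C$. Between consecutive visits to $C$, it therefore runs
through a branch, from one end of a shared line to the other. These shared lines
form a path from $u$ to $v$ with all its buses in $K$.

Adding $uv$ to that path produces a cycle. By (ii), the cycle contains every bus
and every shared line of $C$. Hence $C\subseteq K$. The same reasoning now applies
to a path in $G_I$, and it must pass through the same branches.

Let $G'$ be one of these branches, attached at $u'v'$. The buses $u',v'\in K$ are
joined in both $G'_I$ and $G'_J$. By (i), the line $u'v'$ lies in only one clique of
$G'$. Condition (ii) holds in $G'$ with $u'v'$ counted as shared, because $u'v'$ is
shared in $G$. So $G'$ is a smaller counterexample, a contradiction.
\end{proof}

\begin{theorem}\label{thm:mmn}
Let $G$ be a tree of cliques $C_1,\dots,C_m$. For all bus types and all parameter
values, the number of isolated complex solutions of~\eqref{equ:pf} is at most
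\[
  \frac{1}{2^{m-1}}\prod_{k=1}^m\binom{2|C_k|-2}{|C_k|-1}.
\]
This number is attained for some bus types and parameter values if and only if
\textup{(i)} and \textup{(ii)} hold.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:count} and~\ref{thm:types}, the maximum count is $\kappa(G)$.
Adding the cliques one at a time and applying Theorem~\ref{thm:glue} proves the
bound. In any admissible order, it is attained exactly when every step is an
equality.

Suppose (i) and (ii) hold. When a clique is attached along $uv$, the network built
so far satisfies the hypotheses of Lemma~\ref{lem:paths}, so it has no split at
$u,v$. By Proposition~\ref{pro:equality}, every step is an equality.

Suppose (i) fails, so that three cliques $C,C',C''$ contain a line $uv$.
Begin with $C\cup C'$. The partition $I=C\setminus\{u,v\}$, $K=\{u,v\}$,
$J=C'\setminus\{u,v\}$ is a split, so the step that attaches $C''$ is strict.

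Suppose (ii) fails in a clique $C$. Its shared lines then contain a cycle whose set
of buses $K$ is a proper subset of $C$. Choose a line $uv$ of this cycle. Begin with
$C$ and one neighboring clique at each of the other lines of the cycle.
Let $I=C\setminus K$, and let $J$ consist of the buses of this network outside $C$.
This is a split at $u,v$, so the step that attaches a clique at $uv$ is strict.
\end{proof}

By~\eqref{equ:cut} and Theorem~\ref{thm:types}, the bounds multiply for a network
whose blocks are single lines or trees of cliques, as also conjectured
in~\cite{MMN}. The theorem confirms the values $18$, $162$, and $600$ proposed there
for three sample networks. It also explains why three triangles on a common line
gave only $52$ solutions, fewer than $54$. A complete network on four buses, with a
triangle attached to each line of one face, satisfies (i) but not (ii). It
therefore has fewer than the $540$ solutions allowed by~\eqref{equ:mmn}.

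\begin{corollary}\label{cor:sp}
A connected network with $N\ge3$ buses and no $K_4$ minor has at most
$2\cdot3^{N-2}$ isolated complex power flow solutions. This number is attainable if
and only if the network is a triangulated polygon.
\end{corollary}

\begin{proof}
Such a network is a spanning subgraph of a tree of $N-2$ triangles~\cite{WC}.
The exponents of the monomials $V_aU_b$ are distinct vertices of
$\nabla(K_N,\{0\})$, a product of two simplices. Adding a line therefore strictly
increases $\kappa(G)$. For triangles (ii) is automatic, and (i) says that the
network is a triangulated polygon. Now apply Theorem~\ref{thm:mmn}.
\end{proof}

In~\cite{MMN} the tree condition is imposed on the pairs of cliques that share two
buses. Read literally, this also permits distant cliques to touch at a single bus
and so close a loop. The conjecture does not extend that far.
Let $P_N$ be the network on $0,\dots,N-1$ with lines $ij$ for $0<|i-j|\le2$.
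Let $R_N$ be obtained by also joining bus $0$ to buses $N-2$ and $N-1$.

\begin{proposition}\label{pro:ring}
Let $N\ge87$. The maximal cliques of $R_N$ are $N-1$ triangles, and the pairs that
share a line form a path. Nevertheless, $\kappa(R_N)$ exceeds the value
$2\cdot3^{N-1}$ of~\eqref{equ:mmn}.
\end{proposition}

\begin{proof}
The maximal cliques are $\{i,i+1,i+2\}$ for $0\le i\le N-2$, with $N$ read as $0$.
Only consecutive ones share a line.

By Corollary~\ref{cor:sp} and $\kappa_2=2$, we have $\kappa(P_j)=2\cdot3^{j-2}$ for
$j\ge2$. For $2\le k\le N-4$, the partition
\[
  I=\{0,\dots,k-1\},\qquad K=\{k,k+1\},\qquad J=\{k+2,\dots,N-1\}
\]
is a split of $P_N$. Let $F_k$ be the corresponding facet of $\nabla(P_N,\{0\})$.
The arcs within $I$ or within $J$ span a face of $F_k$, with orbit closure
$X(P_k)\times X(P_{N-k-2})$. A lattice polytope has normalized volume at least that
of any of its faces, so
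\[
  \NVol(F_k)\ge\kappa(P_k)\,\kappa(P_{N-k-2})=4\cdot3^{N-6}.
\]
The arc $(0,N-1)$ of $R_N$ runs from $I$ to $J$. It has weight $-1$ in the proof of
Lemma~\ref{lem:split}, so its exponent lies strictly beyond every $F_k$.
The pyramids over the $F_k$ with this apex lie in $\nabla(R_N,\{0\})$. Their
interiors are disjoint from each other and from $\nabla(P_N,\{0\})$. Hence
\[
  \kappa(R_N)\ge2\cdot3^{N-2}+4(N-5)\,3^{N-6}>2\cdot3^{N-1},
\]
because $N-5>81$.
\end{proof}

\end{document}
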